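\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Sph{\mathbb{S}}
\def\Hn{\mathcal{H}^n}
\def\cN{\mathcal{N}}
\def\cY{\mathcal{Y}}
\def\Odr{\mathcal{O}}
\def\e{\varepsilon}
\def\om{\omega}
\def\La{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aconv}{aconv}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title[Alexandrov's isodiametric problem in high dimensions]{On Alexandrov's isodiametric problem in high dimensions: asymptotic optimality of the double-sided ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
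We prove that the area of every closed convex hypersurface in $\RR^{n+1}$ is at most $1+Cn^{-c}$ times that of the double-sided flat ball with the same intrinsic diameter, where $C$ and $c$ are absolute positive constants. Thus the higher-dimensional form of Alexandrov's conjecture holds asymptotically, with the sharp constant and with no assumption of symmetry or thinness. The main step is to show that a convex hypersurface whose area is comparable to that of the double-sided ball must have almost all of its area in a thin slab. We also show that, for abstract manifolds of positive curvature, the conjectured inequality fails in every dimension $n\geqslant3$.
\end{abstract}

\maketitle

\section{Introduction}

Several extremal problems for closed hypersurfaces lead to a singular optimizer, made of two copies of a flat ball glued along their boundaries. This double-sided ball maximizes all invariant eigenvalues of the Laplace--Beltrami operator among hypersurfaces of revolution of given area~\cite{AF,CDE}. Partly for this reason, Borisov and Freitas~\cite{BF} studied the spectrum of a hypersurface in $\RR^{n+1}$ which is being flattened onto a double-sided domain. They also pointed to the classical problem where this optimizer is expected to appear with no symmetry imposed. This is the conjecture of Alexandrov~\cite{Al}, according to which the area $A$ and the intrinsic diameter $D$ of a closed convex surface satisfy $A\leqslant \pi D^2/2$.

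For surfaces, the constants obtained in place of $\pi/2$ by Calabi and Cao~\cite{CC} and by Shioya~\cite{Sh} were recently lowered to $2\pi/3$ by Stehl\'{\i}k~\cite{St}. In dimension $n$ the conjectured inequality reads
\begin{equation}\label{conj}
A\leqslant 2\om_n(D/2)^n,
\end{equation}
where $\om_n$ is the volume of the unit ball in $\RR^n$. Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} proved~\eqref{conj} for hypersurfaces of revolution, and conjectured it for all closed oriented manifolds of non-negative sectional curvature. For general convex hypersurfaces of large dimension, the best bound known to us is the one given by Cauchy's projection formula and the Euclidean isodiametric inequality,
\begin{equation}\label{kubota}
A\leqslant |S^n|\,(D/2)^n .
\end{equation}
It exceeds~\eqref{conj} by a factor asymptotic to $\sqrt{\pi n/2}$. Since it only uses the extrinsic diameter, for which the round sphere is optimal, it gives no indication that extremal hypersurfaces should be flat.

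We shall prove~\eqref{conj} for all convex hypersurfaces up to a factor which tends to one as $n\to\infty$. In contrast with~\cite{BF}, flattening is not assumed here: it is forced by the extremal problem, and establishing this is the larger part of the work. We do not remove the error term, and so neither Alexandrov's original conjecture nor the exact inequality~\eqref{conj} for convex hypersurfaces of a fixed dimension is settled in this paper.

A simple example shows the scale at which the problem has to be resolved. The cylinder of height $\e$ over an $n$-ball of radius $1-\e/2$ has a boundary of intrinsic diameter $2$, and for $\e=2t/n$ its area satisfies
\[
\frac{A}{2\om_n}=\Big(1-\frac{\e}{2}\Big)^{n-1}\Big(1+\frac{(n-1)\e}{2}\Big)\longrightarrow(1+t)e^{-t},\qquad n\to\infty.
\]
The area gained on the lateral wall and that lost on the two faces cancel to first order in $t$. Geodesic distances must therefore be estimated with an error $o(1/n)$. There is also a difficulty which is specific to high dimensions. The intrinsic diameter can be close to the extrinsic one only if the body has small inradius, but this does not place the body in a thin slab. One may think of the intersection of a ball with many random half-spaces, as in Nazarov's work on Gaussian perimeter~\cite{Na}. Competitors of this kind have to be excluded.

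The paper is organized as follows. Section~\ref{formulation} contains the main results, an outline of their proofs, and examples showing that the embedding in $\RR^{n+1}$ is essential. Section~\ref{prelim} collects notation and three auxiliary lemmas. In Section~\ref{flat} we obtain the sharp estimate for bodies lying in a thin slab, and in Section~\ref{forced} we reduce the general case to that one.

\section{Problem formulation and main results}\label{formulation}

Let $n\geqslant2$ and let $K\subset\RR^{n+1}$ be a convex body, that is, a compact convex set with non-empty interior. We denote by $d(x,y)$ the length of a shortest path in $\partial K$ from $x$ to $y$, and put
\[
A(K):=\Hn(\partial K),\qquad D(K):=\max_{x,y\in\partial K}d(x,y),\qquad
\alpha_n:=\sup_K\frac{A(K)}{2\om_n(D(K)/2)^n}.
\]
The cylinders above show that $\alpha_n\geqslant1$, and~\eqref{conj} for convex hypersurfaces is the statement $\alpha_n=1$. Our main result is the following.

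\begin{theorem}\label{th1}
There exist absolute constants $C,c>0$ such that
\[
A(K)\leqslant \big(1+Cn^{-c}\big)\,2\om_n\Big(\frac{D(K)}{2}\Big)^n
\]
for every $n\geqslant2$ and every convex body $K\subset\RR^{n+1}$. In particular, $\alpha_n\to1$ as $n\to\infty$.
\end{theorem}

\begin{remark}
The spectrum of the double-sided ball is the union of the Dirichlet and Neumann spectra of the ball, see~\cite{BF}. In spectral terms, Theorem~\ref{th1} says that, among convex hypersurfaces of given intrinsic diameter, this limiting problem maximizes the leading coefficient in Weyl's law up to the factor $1+Cn^{-c}$.
\end{remark}

Theorem~\ref{th1} is a consequence of the next two results. By a slab we mean the open region between two parallel hyperplanes.

\begin{theorem}\label{th2}
For every sufficiently small $\eta>0$ and all $n\geqslant n_0(\eta)$ the following holds. Let $D(K)\leqslant2$ and $A(K)\geqslant\om_n$, and let the centroid of $\partial K$ be at the origin. Then there exists a slab $\Pi$ of width $n^{-\frac12-\frac1{200}}$ such that the part of $\partial K$ lying outside
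\[
\Pi\cap\big\{x:\ \big||x|-1\big|<n^{\eta-1}\big\}
\]
has area at most $n^{-\eta/4}A(K)$.
\end{theorem}

For comparison, a slab of this width contains a vanishing fraction of the area of the unit sphere.

\begin{theorem}\label{th3}
Let $0<\eta\leqslant1/10$ and $n\geqslant n_0(\eta)$. Suppose that $D(K)\leqslant2$, and that $K$ lies in a ball of radius $1+n^{\eta-1}$ and in the closure of a slab of width $\tau$. Then
\[
A(K)\leqslant2\om_n\big(1+Cn^{-\eta}\big)\big(1+n^{\frac12+4\eta}\,\tau\big),
\]
where $C$ is an absolute constant.
\end{theorem}

We now outline the proofs. For Theorem~\ref{th3} we move the points of $\partial K$ a short distance towards the centre along geodesics. Non-negativity of the curvature bounds the loss of area, by the Jacobian comparison used in~\cite{Ca,CMS,Br}, while the bound on $D(K)$ controls the Euclidean diameter of the image. On the image the tangent hyperplanes are almost radial, so it can be thickened in the normal direction at almost no cost in diameter. A similar normal thickening was used by Nazarov~\cite{Na} to bound Gaussian perimeters. The thickened set fits in a slab about twice as wide as the thickening, and this is the source of the factor $2$.

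For Theorem~\ref{th2} we first use optimal transport to place most of $\partial K$ in a thin spherical shell. Next, a shortest path between the ends of an almost diametral chord has to stay close to the chord. By Hardy's inequality and convex duality, this yields directions in which $K$ is locally thin, at almost every point and on a wide range of scales. These directions may depend on the point and on the scale. Those at fine scales give strong thinness, while those at coarse scales take few essentially different values. If they disagreed, the neighbourhoods of $K$ would grow fast enough to violate the Euclidean isodiametric inequality. Hence they agree, and concentration of measure then produces one direction for the whole body.

We close this section by observing that Theorem~\ref{th1} has no intrinsic counterpart, so that the conjecture of~\cite{FK} has to be restricted to hypersurfaces or to some other subclass.

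\begin{proposition}\label{ex}
For every $n\geqslant3$ there exists a closed simply connected $n$-manifold of positive sectional curvature whose volume $A$ and diameter $D$ violate~\eqref{conj}, by a factor growing exponentially with $n$. For odd $n$ it may be taken diffeomorphic to the sphere.
\end{proposition}

\begin{proof}
For $n=2k$, the space $\CC P^k$ with curvature in $[1,4]$ has diameter $\pi/2$ and volume $\pi^k/k!=\om_n$. The quotient of the two sides of~\eqref{conj} is $\frac12(4/\pi)^n$, which exceeds one for $n\geqslant4$.

For $n=2k+1$ we take the Berger metric on $S^n\subset\CC^{k+1}$ in which the Hopf fibres have half their usual length. It is positively curved and has volume $|S^n|/2$. Given $p,q\in S^n$, write $q=e^{i\phi}(p\cos a+v\sin a)$, where $0\leqslant a\leqslant\pi/2$, $|\phi|\leqslant\pi$, and $v$ is a unit vector orthogonal to $\CC p$. The curve $e^{i\phi t}(p\cos at+v\sin at)$, $0\leqslant t\leqslant1$, has length at most $(a^2+\pi^2/4)^{1/2}$. The distance from $p$ to $q$ is also at most the round distance, which does not exceed $\pi-a$. Using the first bound for $a\leqslant3\pi/8$ and the second otherwise, we get $D\leqslant5\pi/8$. As $|S^n|\geqslant4\om_n$, the quotient is at least $(16/5\pi)^n>1$.
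\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}
From now on $\eta>0$ is small, $n\geqslant n_0(\eta)$, and
\[
N:=n+1,\qquad \La:=n^\eta,\qquad \kappa:=\frac{10\log n}{n}.
\]
The constants $C$, $c$ and those implied by $\Odr(\cdot)$ are absolute, while $C_\eta$ and $c_\eta$ may depend on $\eta$. We write $a\lesssim b$ if $a\leqslant\La^Cb$ for $n\geqslant n_0(\eta)$, with an exponent $C$ which does not depend on $\eta$.

If $K'\subset K$ are convex bodies, the nearest point projection maps $\partial K$ onto $\partial K'$ and does not increase lengths. Hence
\begin{equation}\label{mono}
D(K')\leqslant D(K).
\end{equation}
The outer unit normal $\nu(x)$ is defined almost everywhere on $\partial K$, and the local Steiner formula~\cite[Ch.~4]{Sc} gives
\begin{equation}\label{collar}
|E|\geqslant\int_{\partial K}\int_0^\infty \mathbf{1}_E\big(x+\zeta\nu(x)\big)\,d\zeta\,d\Hn(x)
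\end{equation}
for Borel sets $E\subset\RR^N$. We shall often use the isodiametric inequality $|E|\leqslant\om_m(\diam E/2)^m$ for $E\subset\RR^m$. In particular, for $E\subset\RR^N$,
\begin{equation}\label{small}
\diam E\leqslant2-\kappa/2\quad\text{implies}\quad |E|\leqslant n^{-5/2}\om_N .
\end{equation}
By Stirling's formula, $\om_n\geqslant c\sqrt n\,\om_N$ and $\om_N\geqslant cN^{-1/2}(2\pi e/N)^{N/2}$.

We call a point $x\in K$ \emph{diametral} if $|x-y|\geqslant2-\kappa$ for some $y\in K$. The remaining points form a set of diameter at most $2-\kappa$, so~\eqref{small} applies to the $1/n$-neighbourhood of that set.

Let $\Sigma$ be the sphere of radius $\sqrt n$ in $\RR^n$ or $\RR^{n+1}$, with its uniform probability measure $\sigma$. L\'evy's concentration inequality implies that if $\sigma(Q)\geqslant e^{-M}$ and $M\geqslant1$, then
\begin{equation}\label{levy}
\sigma\big\{\xi:\dist(\xi,Q)\geqslant C\sqrt M\big\}\leqslant e^{-M},\qquad \int_\Sigma\dist(\xi,Q)\,d\sigma\leqslant C\sqrt M .
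\end{equation}
Also $\sigma\{|v\cdot\xi|>t\}\leqslant2e^{-ct^2}$ for unit vectors $v$. Sudakov's inequality states that a bounded set $V$ has an $\e$-net with at most $\exp(Cw^2/\e^2)$ points, where $w=\int_\Sigma\sup_{v\in V}v\cdot\xi\,d\sigma$. These facts may be found in~\cite{AGM}. By $\aconv\cN$ we denote the closed convex hull of $\cN\cup(-\cN)\cup\{0\}$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{poly}
Let $\cN$ be a subset of the unit ball and $R\geqslant1$. Suppose that the set $Q:=\{\xi\in\Sigma:\nu\cdot\xi\leqslant R\text{ for all }\nu\in\cN\}$ satisfies $\sigma(Q)\geqslant e^{-\La^2}$.
\begin{enumerate}
\item[(a)] For each $\e>0$, the set $\aconv\cN$ has an $\e$-net with at most $\exp(C(R+\La)^2/\e^2)$ points.
\item[(b)] If $R\leqslant C_\eta$ and $\lambda$ is a probability measure on $\cN\cap\{|\nu|\geqslant1/2\}$, then $\int|\nu\cdot v|\,d\lambda(\nu)\geqslant c_\eta/\La$ for some unit vector $v$.
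\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(\xi):=\sup_{\nu\in\cN}(\nu\cdot\xi)_+$ is $1$-Lipschitz and at most $R$ on $Q$. By~\eqref{levy} its mean is at most $R+C\La$. The support function of $\aconv\cN$ is bounded by $f(\xi)+f(-\xi)$, and (a) follows from Sudakov's inequality.

The function $\xi\mapsto\int(\nu\cdot\xi-R)_+\,d\lambda$ vanishes on $Q$ and has Lipschitz constant at most $L:=\max_{|v|=1}\int|\nu\cdot v|\,d\lambda$. Its mean is therefore at most $C\La L$. The same mean is at least $c_\eta$, because the one-dimensional marginals of $\sigma$ converge to the standard Gaussian law. This proves (b).
\end{proof}

The next lemma converts the bound on the intrinsic diameter into a bound on the depth of long chords.

\begin{lemma}\label{hardy}
Let $D(K)\leqslant2$, and let $x,y\in K$ satisfy $|x-y|\geqslant2-2\kappa$. Then the function $\rho(t):=\dist\big((1-t)x+ty,\partial K\big)$ satisfies
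\[
\int_{8\kappa}^{1/2}\frac{\rho(t)^2}{t^2}\,dt\leqslant128\kappa .
\]
\end{lemma}

\begin{proof}
Extend $[x,y]$ to a chord $[\bar x,\bar y]$ with direction $\theta$, so that $|x-\bar x|\leqslant2\kappa$. Let $\gamma$ be a shortest path in $\partial K$ from $\bar x$ to $\bar y$, parametrized by arc length, and write $\gamma(s)=x+a(s)\theta+v(s)$ with $v(s)\perp\theta$. Its length is at most $2$, so $\int(1-a')\,ds\leqslant2\kappa$. Consequently
\[
\int|v'|^2ds\leqslant4\kappa,\qquad s-4\kappa\leqslant a(s)\leqslant s .
\]
Let $8\kappa\leqslant t\leqslant1/2$ and $s:=t|x-y|$. Then $s/2\leqslant a(s)\leqslant s$, and the point $x+a(s)\theta$ is within $|v(s)|$ of $\partial K$. Since $\rho$ is concave and non-negative, $\rho(t)\leqslant2|v(s)|$. As $v(0)=0$, it remains to apply Hardy's inequality $\int|v|^2s^{-2}ds\leqslant4\int|v'|^2ds$.
\end{proof}

Suppose now that $K$ satisfies the hypotheses of Theorem~\ref{th2}. Let $X$ and $\zeta$ be independent and uniformly distributed on $\partial K$ and $[0,1/n]$, respectively, and put
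\begin{equation}\label{Y}
Y:=X+\zeta\nu(X).
\end{equation}
Then $\EE Y=0$, since $\EE X=\EE\nu(X)=0$. The support of $Y$ has diameter at most $2+2/n$, and by~\eqref{collar} its density is bounded by $n/\om_n\leqslant n/\om_N$.

The proof of the following lemma applies an $L^1$ Poincar\'e inequality to a transport map. This device is familiar from stability estimates for the Talagrand and Brunn--Minkowski inequalities; compare~\cite{FIL,EK}.

\begin{lemma}\label{shell}
We have $\PP\big(\big||X|-1\big|\geqslant\La/n\big)\leqslant\La^{-1/3}$.
\end{lemma}

\begin{proof}
Let $g$ be a centred Gaussian vector in $\RR^N$ with covariance $I/N$ and density $\gamma$. By the theorems of Brenier and McCann~\cite[Chs.~2 and~4]{Vi}, there is a convex Lipschitz function $\varphi$ such that $\nabla\varphi(g)$ has the law of $Y$, and such that the eigenvalues $\lambda_i$ of its Alexandrov Hessian satisfy $\prod_i\lambda_i\geqslant\gamma\om_N/n$ almost everywhere. Hence
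\[
\EE\sum_i\log\lambda_i\geqslant-\frac N2\log\frac{2\pi e}{N}+\log\frac{\om_N}{n}\geqslant-2\log n .
\]
Integrating the distributional Laplacian by parts, we get
\[
\int\gamma\,d(\Delta\varphi)=\frac N2\,\EE\,g\cdot\big(\nabla\varphi(g)-\nabla\varphi(-g)\big)\leqslant N\Big(1+\frac1n\Big)\leqslant N+2 .
\]
Put $q(\lambda):=\lambda-1-\log\lambda\geqslant0$, and let $\Delta^s\varphi\geqslant0$ be the singular part of $\Delta\varphi$. The two estimates give
\[
\EE\sum_iq(\lambda_i)+\int\gamma\,d(\Delta^s\varphi)\leqslant3\log n .
\]
We have $(\lambda-1)^2\leqslant C(q(\lambda)+q(\lambda)^2)$, and the singular part of the Hessian is positive semidefinite. Thus $F(x):=\nabla\varphi(x)-x$ satisfies $\int\gamma\,d|DF|\leqslant C\log n$, where the total variation is taken in the Hilbert--Schmidt norm.

The Maurey--Pisier inequality~\cite[Thm.~2.2]{Pi} states that
\[
\EE|F(g)-\EE F(g)|\leqslant\frac\pi2\,\EE|DF(g)g'|\leqslant\frac{\pi}{2\sqrt N}\int\gamma\,d|DF|
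\]
for smooth $F$, where $g'$ is an independent copy of $g$. The inequality between the outer terms extends to our $F$ by mollification. We may take $Y=\nabla\varphi(g)$. Then $Y':=\nabla\varphi(-g)$ has the same law, $Y+Y'=F(g)+F(-g)$ and $\EE F(g)=0$, so
\[
\EE|Y+Y'|\leqslant\frac{C\log n}{\sqrt n}.
\]
By Markov's inequality and~\eqref{small}, outside an event of probability at most $\La^{-1/3}$ we have $|Y+Y'|^2\leqslant\La/n$ and $|Y|,|Y'|\geqslant1-\kappa/4$. In that case
\[
|Y|^2=\tfrac12|Y-Y'|^2+\tfrac12|Y+Y'|^2-|Y'|^2\leqslant1+\La/n .
\]
Since $|X-Y|\leqslant1/n$ in~\eqref{Y}, the lemma follows.
\end{proof}

\section{The estimate for flattened hypersurfaces}\label{flat}

This section is devoted to the proof of Theorem~\ref{th3}. Approximating $K$ from inside and using~\eqref{mono}, we may assume that $\partial K$ is smooth. We put the origin at the centre of the smallest ball containing $K$. Then $0\in K$, so $x\cdot\nu(x)\geqslant0$ on $\partial K$. Let
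\[
\chi:=\La/n,\qquad s:=\La^{-4},\qquad \delta:=\La^{-4}n^{-1/2},
\]
and note that $\chi^2\leqslant\sqrt s\,\chi=(\La n)^{-1}$ and $\chi=o(s)$. Let $M_0$ be the compact set of diametral points of $\partial K$. By~\eqref{collar} and~\eqref{small},
\begin{equation}\label{M0}
A(K)\leqslant\Hn(M_0)+\om_n/n .
\end{equation}

We write $\hat p:=p/|p|$ and use the identities
\begin{equation}\label{polar}
|p-p'|^2=(|p|-|p'|)^2+|p||p'|\,|\hat p-\hat p'|^2=(|p|+|p'|)^2-|p||p'|\,|\hat p+\hat p'|^2 .
\end{equation}
In particular, if $|p|,|p'|=\varrho+\Odr(\chi)$ with $1/2\leqslant\varrho\leqslant1$, and $|\hat p+\hat p'|^2=\Odr(\chi)$, then
\begin{equation}\label{expand}
|p-p'|=|p|+|p'|-\frac\varrho4\,|\hat p+\hat p'|^2+\Odr(\chi^2).
\end{equation}

For $x\in\partial K$ we define $r(x)\geqslant0$ by
\begin{equation}\label{defr}
r(x)^2:=(1+s)\min_{y\in\partial K}\Big(\frac{d(x,y)^2}{s}+|y|^2\Big).
\end{equation}
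One may think of $r(x)$ as the distance from $x$ to the origin after the part of $\partial K$ near $x$ has been unfolded. Since
\begin{equation}\label{square}
(1+s)\Big(\frac{a^2}{s}+b^2\Big)=(a+b)^2+\frac{(a-sb)^2}{s},
\end{equation}
we have $r(x)\geqslant|x|$.

\begin{lemma}\label{pair}
If $x,x'\in\partial K$ and $|x-x'|\geqslant2-\Odr(\chi)$, then $|x|$ and $r(x)$ are both $1+\Odr(\chi)$, and
\[
r(x)+r(x')\leqslant2+\tfrac14|\hat x+\hat x'|^2+\Odr\big((\La n)^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the direction of $x'-x$. As $|x|,|x'|\leqslant1+\chi$, we have $\theta\cdot x=-1+\Odr(\chi)$ and $\theta\cdot x'=1+\Odr(\chi)$, and the components of $x$ and $x'$ orthogonal to $\theta$ are $\Odr(\sqrt\chi)$.

Put $\ell:=s/(1+s)$. On a shortest path from $x$ to $x'$, let $w$ and $w'$ be the points at arc length $\ell$ from $x$ and from $x'$, respectively. The path is longer than the chord by $\Odr(\chi)$. Therefore $\theta\cdot(w-x)=\ell+\Odr(\chi)$, and the component of $w-x$ orthogonal to $\theta$ is $\Odr(\sqrt{s\chi})$. It follows that $|w|=1-\ell+\Odr(\chi)$, and then~\eqref{polar} gives $|\hat w-\hat x|=\Odr(\sqrt{s\chi})$.

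Since $\ell-s|w|=\Odr(s\chi)$, the choice $y=w$ in~\eqref{defr}, together with~\eqref{square}, yields
\[
r(x)\leqslant\ell+|w|+\Odr(\chi^2)=1+\Odr(\chi).
\]
The same statements hold for $x'$ and $w'$. Finally, $2\ell+|w-w'|\leqslant d(x,x')\leqslant2$, so by~\eqref{expand}
\[
r(x)+r(x')\leqslant2+\tfrac14|\hat w+\hat w'|^2+\Odr(\chi^2)\leqslant2+\tfrac14|\hat x+\hat x'|^2+\Odr(\sqrt s\,\chi).\qedhere
\]
\end{proof}

\begin{lemma}\label{contract}
Let $q:=(1+s/2)/(1+s)$. There exists a compact set $M_1\subset\partial K$ with $\Hn(M_1)\geqslant q^n\Hn(M_0)$ and with the following property. For each $z\in M_1$ there is $x\in M_0$ such that
\begin{equation}\label{zprop}
|z|\leqslant q\,r(x),\qquad|\hat z-\hat x|=\Odr(\sqrt{s\chi}),\qquad z\cdot\nu(z)=\Odr(\sqrt{\chi/s}).
\end{equation}
\end{lemma}

\begin{proof}
Consider the function $f(y):=|y|^2/2$ on $\partial K$. Its gradient is the tangential part of $y$. Its Hessian is the metric minus $y\cdot\nu(y)$ times the second fundamental form, and is therefore bounded above by the metric. Put $\Phi_t(y):=\exp_y(t\nabla f(y))$.

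Let $\cY$ be the compact set of all $y$ which attain the minimum in~\eqref{defr} for some $x\in M_0$. For such a pair, the first variation formula shows that $\gamma(t):=\Phi_t(y)$, $0\leqslant t\leqslant s$, is a shortest path from $y$ to $x$. In particular, $\Phi_s(\cY)=M_0$. We define $M_1:=\Phi_{s/2}(\cY)$.

For $y\in\cY$, minimality and the second variation formula imply that the Jacobian $J_t(y)$ of $\Phi_t$ does not vanish for $0\leqslant t<s$. Since $\partial K$ has non-negative Ricci curvature, $m(t):=\partial_t\log J_t$ satisfies $m'\leqslant-m^2/n$, while $m(0)=\Delta f\leqslant n$. Hence $(1+t)^{-n}J_t$ is non-increasing; see~\cite[Sec.~2]{Br} for this standard computation. Thus $J_{s/2}\geqslant q^nJ_s$ on $\cY$.

Let $z:=\gamma(s/2)$. For every $y'\in\partial K$ we have $d(x,y')^2\leqslant2d(x,z)^2+2d(z,y')^2$. Equality holds exactly when $z$ is a midpoint of $x$ and $y'$, that is, when $y'=y$. Hence $y$ is the unique minimizer of $2d(z,\cdot)^2/s+|\cdot|^2$. So $\Phi_{s/2}$ is injective on $\cY$, and the area formula gives $\Hn(M_1)\geqslant q^n\Hn(M_0)$.

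To prove~\eqref{zprop}, put $h:=y\cdot\nu(y)$, $B:=|\nabla f(y)|$ and $r:=r(x)$. Then $d(x,y)=sB$ and
\[
r^2=(1+s)h^2+(1+s)^2B^2 .
\]
The Hessian bound gives $|\gamma(t)|^2\leqslant h^2+(1+t)^2B^2$. Since $q^2(1+s)\geqslant1$, we obtain
\[
|z|^2\leqslant h^2+q^2(1+s)^2B^2\leqslant q^2r^2 .
\]
Moreover, $l:=d(x,z)=sB/2\leqslant(1-q)r$, so that $|z|+l\leqslant r$. By Lemma~\ref{pair}, both $r$ and $|x|$ are $1+\Odr(\chi)$. Therefore
\[
l\geqslant|x|-|z|\geqslant s/4,\qquad |x|-|z|\geqslant l-\Odr(\chi),
\]
and~\eqref{polar} gives the second estimate in~\eqref{zprop}. Let $T$ be the unit tangent of $\gamma$ at $z$. By the Hessian bound again, $|x|^2\leqslant|z|^2+2l\,z\cdot T+l^2$, whence
\[
2l\,(|z|-z\cdot T)\leqslant r^2-|x|^2=\Odr(\chi).
\]
Thus $(z\cdot\nu(z))^2\leqslant|z|^2-(z\cdot T)^2=\Odr(\chi/s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $E:=\{z+\zeta\nu(z):z\in M_1,\ 0\leqslant\zeta\leqslant\delta\}$. We have $\delta\leqslant\sqrt{s\chi}$ and $\delta\sqrt{\chi/s}+\delta^2\leqslant(\La n)^{-1}$. Hence, by~\eqref{zprop}, to each $p\in E$ there corresponds $x\in M_0$ with
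\[
|p|\leqslant q\,r(x)+\Odr\big((\La n)^{-1}\big),\qquad|\hat p-\hat x|=\Odr(\sqrt{s\chi}).
\]
Suppose that $p,p'\in E$ and $|p-p'|>2q$, and let $x,x'$ be the corresponding points. Since $r(x),r(x')\leqslant1+\Odr(\chi)$, we must have $|p|,|p'|=q+\Odr(\chi)$ and $|\hat p+\hat p'|^2=\Odr(\chi)$. Then $|\hat x+\hat x'|^2=\Odr(\chi)$, and so $|x-x'|\geqslant2-\Odr(\chi)$. By~\eqref{expand} and Lemma~\ref{pair},
\[
|p-p'|\leqslant q\big(r(x)+r(x')\big)-\frac q4\,|\hat x+\hat x'|^2+\Odr\big((\La n)^{-1}\big)\leqslant2q+\Odr\big((\La n)^{-1}\big).
\]
Thus $\diam E\leqslant2q(1+C/(\La n))$.

The set $E$ lies between two parallel hyperplanes at distance $\tau+2\delta$. Applying the isodiametric inequality to its projection onto one of them, and using~\eqref{collar}, we get
\[
\delta q^n\Hn(M_0)\leqslant\delta\,\Hn(M_1)\leqslant|E|\leqslant(\tau+2\delta)\,\om_nq^n(1+C/\La).
\]
Together with~\eqref{M0}, this proves the theorem.
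\end{proof}

\section{Flattening of hypersurfaces of large area}\label{forced}

Here we prove Theorem~\ref{th2} and deduce Theorem~\ref{th1}. Let $K$ be as in Theorem~\ref{th2}, let $X$ and $Y$ be as in~\eqref{Y}, and put
\[
K_1:=K\cap\{|x|\leqslant1+\La/n\}.
\]
By~\eqref{mono}, $D(K_1)\leqslant2$. Throughout this section diametral points are those of $K_1$; they satisfy $|x|\geqslant1-2\La/n$. By a \emph{scale} we mean a number $b\in[n^{-0.49},n^{-0.01}]$.

\subsection{Supporting hyperplanes near a diametral point}

\begin{lemma}\label{dual}
Let $x$ be diametral and let $b$ be a scale. There exist a number $\beta=2^{-j}b\geqslant b/\La$, with $j\geqslant0$ an integer, and a probability measure $\lambda$ on unit vectors such that, for $\lambda$-almost every $\nu$,
\begin{equation}\label{dual1}
|\nu\cdot x|\leqslant\frac{C_\eta}{\beta\sqrt n},\qquad\nu\cdot(p-x)\leqslant\frac{C_\eta\beta}{\sqrt n}\quad\text{for all }p\in K_1 .
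\end{equation}
Moreover, for all $p\in K_1$ with $|p|\geqslant1-2\La/n$,
\begin{equation}\label{dual2}
\int|\nu\cdot(p-x)|\,d\lambda(\nu)\leqslant\La^{3/2}\frac{b}{\sqrt n}\big(1+n|p-x|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $y\in K_1$ with $|x-y|\geqslant2-\kappa$, and let $\theta$ be the direction of $y-x$. The parallelogram law gives $|x+y|=\Odr(\sqrt{\La/n})$, so $\theta=-x+\Odr(\sqrt{\La/n})$. Let $h$ be the support function of $K_1$. For $t\in[b^2/\La^2,b^2]\subset[8\kappa,1/2]$ and $|\nu|=1$, consider the affine function
\[
\psi_{t,\nu}(p):=\sqrt{n/t}\,\Big(h(\nu)-\nu\cdot\big((1-t)p+ty\big)\Big),
\]
which is non-negative on $K_1$.

Every point $p$ of the cap $\Gamma:=\{p\in K_1:\theta\cdot(p-x)\leqslant\kappa\}$ satisfies $|p-y|\geqslant2-2\kappa$. The range of $t$ has logarithmic length $2\eta\log n$, so Lemma~\ref{hardy} applied to $p$ and $y$ gives
\[
\min_{t,\nu}\psi_{t,\nu}(p)\leqslant R_0:=(640/\eta)^{1/2},\qquad p\in\Gamma .
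\]
As $\Gamma$ is convex and compact, the minimax theorem provides a probability measure $\lambda_0$ on the pairs $(t,\nu)$ such that $\Psi:=\int\psi_{t,\nu}\,d\lambda_0\leqslant R_0$ on $\Gamma$.

For $p\in K_1$, let $m:=\max\{1,\theta\cdot(p-x)/\kappa\}$. The point $x+(p-x)/m$ belongs to $\Gamma$. Since $\Psi$ is affine and $\Psi(x)\geqslant0$, we get $\Psi(p)\leqslant mR_0$. If $|p|\geqslant1-2\La/n$, then
\[
\theta\cdot(p-x)\leqslant\tfrac12\big(|p-x|^2+|x|^2-|p|^2\big)+C\sqrt{\La/n}\,|p-x|\leqslant C\big(\La/n+|p-x|^2\big),
\]
and hence $\Psi(p)\leqslant C_\eta\La(1+n|p-x|^2)$.

The pairs with $\psi_{t,\nu}(x)\leqslant2R_0$ have $\lambda_0$-measure at least $1/2$. For some $\beta$ of the required form, those which also satisfy $\beta/2<\sqrt t\leqslant\beta$ have measure at least $c/\log n$. Let $\lambda$ be the law of $\nu$ conditioned on this set. Then~\eqref{dual2} follows from
\[
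(1-t)\,|\nu\cdot(p-x)|\leqslant\sqrt{t/n}\,\big(\psi_{t,\nu}(p)+\psi_{t,\nu}(x)\big).
\]
Finally, $\psi_{t,\nu}(x)\leqslant2R_0$ implies
\[
0\leqslant h(\nu)-\nu\cdot x\leqslant\frac{4R_0\beta}{\sqrt n},\qquad0\leqslant h(\nu)-\nu\cdot y\leqslant\frac{4R_0}{\beta\sqrt n}.
\]
Since $2|\nu\cdot x|\leqslant|\nu\cdot(x-y)|+|x+y|$, this gives~\eqref{dual1}.
\end{proof}

\subsection{Reduction to a sphere}
Let $\Sph$ be the sphere of radius $\sqrt n$ in $\RR^N$, with uniform probability measure $\sigma$, and put $p^*:=\sqrt n\,p/|p|$. For $F\subset\Sph$ we denote by $F[b]$ the set of points of $\Sph$ within Euclidean distance $b$ of $F$.

Let $Z$ consist of the points $p^*$ such that $|p-p_0|\leqslant1/n$ for some $p_0\in K_1$ with $|p_0|\geqslant1-2\La/n$. For such points
\begin{equation}\label{star}
|p^*-\sqrt n\,p_0|\leqslant4\La/\sqrt n ,
\end{equation}
which is smaller than $b/\La$ for every scale $b$.

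Let $E$ be the closed $1/n$-neighbourhood of the set of diametral points. By Lemma~\ref{shell} and~\eqref{small} we have $\PP(Y\in E)\geqslant1/2$, so $|E|\geqslant\om_n/(2n)$. Also $E\subset\{||p|-1|\leqslant3\La/n\}$. Integrating in polar coordinates, we find a radius $r$ with $|r-1|\leqslant3\La/n$ for which the compact set
\[
G:=\{p^*:p\in E,\ |p|=r\}\subset Z
\]
satisfies
\begin{equation}\label{lower}
r^n\sigma(G)\geqslant\frac{\om_n}{12\La N\om_N}\gtrsim n^{-1/2},\qquad\text{and hence}\qquad\sigma(G)\geqslant e^{-4\La}.
\end{equation}
On the other hand,
\begin{equation}\label{upper}
r^n\sigma\big(G[n^{-0.01}]\big)\leqslant C .
\end{equation}
Indeed, $\diam E\leqslant2+2/n$. So any two unit vectors $u,u'\in G/\sqrt n$ satisfy $|u+u'|\geqslant a$, where $a^2:=\big(4-(2+2/n)^2r^{-2}\big)_+=\Odr(\La/n)$. If the unit vectors $v,v'$ are within $n^{-0.51}$ of $u,u'$, then
\[
|v+v'|^2\geqslant a^2-4an^{-0.51}\geqslant a^2-1/n,
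\]
and therefore $r|v-v'|\leqslant2+C/n$. The union of the segments $[0,rv]$ thus has diameter at most $2+C/n$. Its volume is $\om_Nr^N\sigma(G[n^{-0.01}])$, and the isodiametric inequality gives~\eqref{upper}.

We shall localize by conditioning on a randomly displaced point, in the spirit of Eldan's stochastic localization~\cite{El}. For $z\in\Sph$, let $\Sigma_z$ be the sphere of radius $\sqrt n$ in $z^\perp$, with uniform probability measure $\sigma_z$. Given $\beta\in(0,1)$, put $\beta':=\sqrt{1-\beta^2}$, and for $H\subset\Sph$ let
\[
H_z:=\{\xi\in\Sigma_z:\beta'z+\beta\xi\in H\}.
\]
Let $(x,z)$ be a uniformly distributed pair of points of $\Sph$ with $x\cdot z=\beta'n$. Both points have law $\sigma$. Given $z$, we have $x=\beta'z+\beta\xi$ with $\xi$ uniform on $\Sigma_z$. Given $x$, we have $z=\beta'x+\beta\xi'$ with $\xi'$ uniform on $\Sigma_x$. Since $x-\beta'z=\beta^2x-\beta\beta'\xi'$, all vectors $\nu$ and $p$ satisfy
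\begin{equation}\label{noise}
\nu\cdot(p-\beta'z)\leqslant\nu\cdot(p-x)+\beta^2|\nu\cdot x|+\beta|\nu\cdot\xi'| .
\end{equation}

\subsection{Thin directions}
Let $x\in G$ and let $b$ be a scale. We call a unit vector $\nu$ a \emph{$b$-normal} at $x$ if
\[
|\nu\cdot x|\leqslant\La^2/b,\qquad\nu\cdot(p-x)\leqslant\La b\quad\text{for all }p\in G .
\]
We call a unit vector $w$ \emph{$b$-thin} at $x$ if $w=\int\nu\,d\mu(\nu)$ for a signed measure $\mu$ of total variation at most $\La^2$ carried by the $b$-normals at $x$, and
\begin{equation}\label{thin}
|w\cdot(p-x)|\leqslant\La^4b\,\big(1+|p-x|^2\big)\quad\text{for all }p\in Z .
\end{equation}
If $w$ is $b$-thin, so is $-w$. By weak compactness of measures, the pairs $(x,w)$ with $w$ being $b$-thin at $x$ form a compact set.

\begin{lemma}\label{exist}
For each scale $b$, the set of points of $G$ having no $b$-thin direction has measure at most $\La e^{-\La^2}$.
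\end{lemma}

\begin{proof}
Let $x\in G$. Apply Lemma~\ref{dual} at a diametral point from which $x$ arises, and use~\eqref{star}. We obtain $\beta$ and $\lambda$ such that, for all $p\in Z$ and $\lambda$-almost every $\nu$,
\[
|\nu\cdot x|\leqslant\frac{C_\eta}{\beta},\qquad\nu\cdot(p-x)\leqslant C_\eta\beta,\qquad\int|\nu\cdot(p-x)|\,d\lambda\leqslant\La^2b\,(1+|p-x|^2).
\]
In particular, $\lambda$ is carried by $b$-normals. Call $z\in\Sph$ \emph{$\beta$-sparse} if $\sigma_z(G_z)<e^{-\La^2}$.

With probability at least $1/2$, a uniform $\xi'\in\Sigma_x$ satisfies $\int(\nu\cdot\xi')^2d\lambda\leqslant2$. Then the vectors $\nu$ with $|\nu\cdot\xi'|\leqslant2$ have $\lambda$-measure at least $1/2$. Let $z=\beta'x+\beta\xi'$. By~\eqref{noise}, these vectors satisfy $\nu\cdot\xi\leqslant C_\eta$ for all $\xi\in G_z$. They also satisfy $|\nu\cdot z|\leqslant C_\eta/\beta+2=o(\sqrt n)$, so their projections onto $z^\perp$ have length at least $1/2$.

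If $z$ is not $\beta$-sparse, Lemma~\ref{poly}(b) applied to these projections gives a unit vector $v$ with $\int|\nu\cdot v|\,d\lambda\geqslant c_\eta/\La$. The vector $w_0:=\int\sign(\nu\cdot v)\,\nu\,d\lambda$ then has length at least $\La^{-2}$, and $w_0/|w_0|$ is $b$-thin at $x$.

Consequently, if $x$ has no $b$-thin direction, then for one of the at most $1+\log_2\La$ possible values of $\beta$ the point $z$ is $\beta$-sparse with conditional probability at least $1/2$. For each fixed $\beta$, conditioning on $z$ shows that
\[
\PP(x\in G\text{ and $z$ is $\beta$-sparse})\leqslant e^{-\La^2}.
\]
Summing over $\beta$ completes the proof.
\end{proof}

The next lemma says that each independent thin direction contributes a linear factor to the growth of neighbourhoods. The directions are allowed to vary arbitrarily from point to point.

\begin{lemma}\label{growth}
Let either $k=1$ and $\e=1$, or $k=2$ and $\e=n^{-0.01}$. Let $b_1\leqslant b_k$ and $b$ be scales with
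\[
b_k\leqslant b/\La^2,\qquad b^2\leqslant\e b_1,\qquad \e b_1\geqslant n^{-0.49}.
\]
Let $F\subset G$ be compact, with $\sigma(F)\geqslant e^{-5\La}$. Suppose that at each point of $F$ there are $b_i$-thin directions $w_i$, $1\leqslant i\leqslant k$, which for $k=2$ satisfy $|w_1\wedge w_2|\geqslant\e$. Then
\[
\sigma(F[b])\gtrsim\e\prod_{i=1}^k\frac{b}{b_i}\;\sigma(F[b_1]).
\]
\end{lemma}

\begin{proof}
Put $H:=F[b_1]$, $\beta:=b/\La^2$ and $R:=6\La^2\beta/b_1$. For $z\in\Sph$ let
\[
\cN_z:=\{\nu\in z^\perp:|\nu|\leqslant1,\ \nu\cdot\xi\leqslant R\text{ for all }\xi\in H_z\},\qquad V_z:=\La^2\aconv\cN_z .
\]
Call a pair $(x,z)$ \emph{good} if there are a point $x_0\in F$ with $|x-x_0|\leqslant b_1$ and directions $w_i$ at $x_0$ as in the statement, each of them within $\e/100$ of $V_z$.

\emph{Step 1: most pairs with $x\in H$ are good.} Fix $x\in H$. Choose $x_0\in F$ within $b_1$ of $x$, directions $w_i$ at $x_0$, and measures $\mu_i$ representing them. A $b_i$-normal $\nu$ at $x_0$ satisfies $|\nu\cdot x|\leqslant2\La^2/b_1$, and $\nu\cdot(p-x)\leqslant3\La\beta$ for all $p\in H$. If in addition $|\nu\cdot\xi'|\leqslant\La$, then~\eqref{noise} shows that the projection of $\nu$ onto $z^\perp$ belongs to $\cN_z$.

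For a fixed unit vector $\nu$, the inequality $|\nu\cdot\xi'|\leqslant\La$ fails with probability at most $2e^{-c\La^2}$. Hence, with probability at least $9/10$, for each $i$ we have
\[
|\mu_i|\big(\{|\nu\cdot\xi'|>\La\}\big)\leqslant1/n,\qquad|w_i\cdot\xi'|\leqslant\La .
\]
The projection of $w_i$ onto $z^\perp$ is then within $1/n$ of $V_z$. The remaining component of $w_i$ has length $|w_i\cdot z|/\sqrt n\lesssim(b_1\sqrt n)^{-1}\leqslant\e n^{-0.01}$. So the pair is good.

Call $z$ \emph{good} if the conditional probability of a good pair, given $z$, is at least $e^{-\La^2}$. Then $\PP(x\in H,\ z\text{ not good})\leqslant\sigma(H)/10+e^{-\La^2}$, and so
\begin{equation}\label{goodz}
\int_{\{z\text{ good}\}}\sigma_z(H_z)\,d\sigma(z)\geqslant\tfrac12\sigma(H).
\end{equation}

\emph{Step 2: freezing the directions.} Fix a good $z$. Since $\sigma_z(H_z)\geqslant e^{-\La^2}$, Lemma~\ref{poly}(a) gives an $\e/100$-net of $V_z$ whose cardinality has logarithm $\lesssim\beta^2/(\e b_1)^2$. By the pigeonhole principle there are vectors $v_1,\dots,v_k\in z^\perp$ and a set $S\subset H_z$ with
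\[
\sigma_z(S)\geqslant e^{-M},\qquad\La^2\leqslant M\lesssim\frac{\beta^2}{(\e b_1)^2},
\]
and with the following property. For each $\xi\in S$, some point $x_0\in F$ within $b_1$ of $\beta'z+\beta\xi$ carries directions $w_i$ as in the statement with $|w_i-v_i|\leqslant\e/50$.

Let $W$ be the span of the $v_i$. The projections of any such $w_1,\dots,w_k$ onto $W$ span a parallelepiped of $k$-volume at least $\e/2$; in particular $\dim W=k$. We write the points of $\Sigma_z$ as
\[
\xi=u+\sqrt{n-|u|^2}\;\vartheta,\qquad u\in W,\quad\vartheta\perp W,\quad|\vartheta|=1 .
\]
Under $\sigma_z$ the variables $u$ and $\vartheta$ are independent, and $u$ has density at most $C$. By~\eqref{levy}, for a suitable absolute constant $C_0$ the set
\[
U:=\{\xi\in\Sigma_z:\dist(\xi,S)<C_0\sqrt M,\ |u|\leqslant C_0\La\}
\]
has complement of measure at most $2e^{-\La^2}$. The hypothesis $b^2\leqslant\e b_1$ gives
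\begin{equation}\label{reach}
\beta\sqrt M\lesssim1 .
\end{equation}

\emph{Step 3: the fibres.} Fix $\vartheta$, and suppose that the fibre over $\vartheta$ contains a point $\xi\in H_z\cap U$. Choose a point of $S$ within $C_0\sqrt M$ of $\xi$, together with its $x_0$ and $w_i$. Let $\tilde\xi$ be any point of the same fibre with $|\tilde u|\leqslant C_0\La$. Then
\begin{equation}\label{fibre}
\xi-\tilde\xi=u-\tilde u+\Odr(\La^2/\sqrt n),\qquad|\xi-\tilde\xi|\leqslant3C_0\La .
\end{equation}
In particular $\tilde\xi\in F[b]_z$, because $3C_0\La\beta+b_1\leqslant b$. Thus $F[b]_z$ has conditional measure at least $1/2$ in this fibre.

Suppose moreover that $\tilde\xi\in H_z$. Then $\beta'z+\beta\xi$ and $\beta'z+\beta\tilde\xi$ are within $b_1$ of points $p,\tilde p\in F\subset Z$. By~\eqref{reach} we have $|p-x_0|,|\tilde p-x_0|\lesssim1$, so~\eqref{thin} gives $|w_i\cdot(p-\tilde p)|\lesssim b_i$. In view of~\eqref{fibre},
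\[
|w_i\cdot(u-\tilde u)|\lesssim b_i/\beta,\qquad1\leqslant i\leqslant k .
\]
These inequalities confine $\tilde u$ to a subset of $W$ of volume $\lesssim\e^{-1}\prod_i(b_i/\beta)$. The same bound therefore holds for the conditional measure of $H_z\cap U$ in the fibre.

Integrating over $\vartheta$, we obtain
\[
\sigma_z(H_z)\leqslant\La^C\e^{-1}\prod_{i=1}^k\frac{b_i}{b}\;\sigma_z\big(F[b]_z\big)+2e^{-\La^2}
\]
for every good $z$. It remains to integrate over $z$ and to use~\eqref{goodz} and $\sigma(H)\geqslant e^{-5\La}$.
\end{proof}

\subsection{A common direction}
From now on $\e:=n^{-0.01}$ and $a_j:=n^{-j/100}$, $1\leqslant j\leqslant49$.

\begin{lemma}\label{agree}
There exists $G''\subset G$ with $\sigma(G'')\geqslant\sigma(G)/4$ such that each point of $G''$ has an $a_{45}$-thin direction $w$ and an $a_{20}$-thin direction $w''$ with $|w-w''|\leqslant4\e$.
\end{lemma}

\begin{proof}
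Let $G'$ be the compact set of points of $G$ which have $a_j$-thin directions for all $j$. By Lemma~\ref{exist} and~\eqref{lower}, $\sigma(G')\geqslant\sigma(G)/2$. Let $(i,j,l)$ be one of the triples $(45,30,23)$ and $(30,20,16)$. Let $F$ be the compact set of points of $G'$ at which some $a_i$-thin direction $w$ and some $a_j$-thin direction $w'$ satisfy $|w\wedge w'|\geqslant\e$. We claim that $\sigma(F)<\sigma(G)/8$.

Suppose not. Lemma~\ref{growth} with $k=1$ gives
\[
\sigma(F[a_{m-1}])\gtrsim\frac{a_{m-1}}{a_m}\,\sigma(F[a_m]),\qquad2\leqslant m\leqslant49 .
\]
For both triples we have $a_l^2\leqslant\e a_i$ and $\e a_l/a_j\geqslant n^{0.03}$. So the same lemma with $k=2$ gives
\[
\sigma(F[a_l])\gtrsim n^{0.03}\,\frac{a_l}{a_i}\,\sigma(F[a_i]).
\]
We use the first estimate to pass from $a_{49}$ to $a_i$, the second from $a_i$ to $a_l$, and the first again from $a_l$ to $a_1$. The number of steps is bounded, so by~\eqref{lower}
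\[
r^n\sigma(G[a_1])\gtrsim n^{0.03}\cdot n^{0.48}\,r^n\sigma(F)\gtrsim n^{0.01}.
\]
For sufficiently small $\eta$ this contradicts~\eqref{upper}, and the claim is proved.

Let $G''$ be what remains of $G'$ after removing the two sets $F$. At a point of $G''$, take thin directions $w,w',w''$ for the scales $a_{45},a_{30},a_{20}$. After changing signs if necessary, we have $|w-w'|\leqslant2\e$ and $|w'-w''|\leqslant2\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\cN$ be the set of unit vectors $\nu$ such that $\nu\cdot p\leqslant2\La^2/a_{20}$ for all $p\in G$. It contains the $a_{20}$-normals at all points of $G$, so every $a_{20}$-thin direction belongs to $\La^2\aconv\cN$. By Lemma~\ref{poly}(a) and~\eqref{lower}, this set has an $\e$-net whose cardinality has logarithm $\lesssim(\e a_{20})^{-2}=n^{0.42}$.

By Lemma~\ref{agree} and the pigeonhole principle, there exist a unit vector $e$ and a set $S\subset G''$ with $\log(1/\sigma(S))\lesssim n^{0.42}$ such that each point of $S$ has an $a_{45}$-thin direction within $10\e$ of $e$. By~\eqref{levy} there is $\varrho\lesssim n^{0.21}$ for which the complement of $U:=S[\varrho]$ has measure at most $e^{-\La^2}$. Let $p,p'\in Z\cap U$ and $|p-p'|\lesssim1$. Applying~\eqref{thin} at a point of $S$ within $2\varrho$ of $p$, we get
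\begin{equation}\label{osc}
|e\cdot(p-p')|\lesssim a_{45}\,n^{0.42}+\e\lesssim\e .
\end{equation}

Let $\Omega_0$ be the event $||X|-1|<\La/n$. On this event $Y^*\in Z$. The bound on the density of $Y$ gives
\[
\PP\big(\Omega_0\cap\{Y^*\in B\}\big)\leqslant n(1+2\La/n)^N\sigma(B)\leqslant e^{3\La}\sigma(B)
\]
for all Borel sets $B\subset\Sph$. Hence, by Lemma~\ref{shell}, the event $\Omega:=\Omega_0\cap\{Y^*\in U\}$ has probability at least $1-2\La^{-1/3}$. Choose $t_-\leqslant t_+$ such that
\[
\PP\big(\Omega\cap\{e\cdot Y^*\leqslant t_-\}\big)=\PP\big(\Omega\cap\{e\cdot Y^*\geqslant t_+\}\big)=1/n .
\]
The subsets of $Z\cap U$ on which $e\cdot p\leqslant t_-$ and $e\cdot p\geqslant t_+$ both have measure at least $e^{-3\La}/n\geqslant e^{-\La^2}$. By~\eqref{levy} they are at distance at most $C\La$ from each other, and~\eqref{osc} yields $t_+-t_-\lesssim\e$.

In view of~\eqref{star}, outside an event of probability $2\La^{-1/3}+2/n\leqslant\La^{-1/4}$ we have $||X|-1|<\La/n$, and $e\cdot X$ lies in a fixed interval of length $\lesssim n^{-0.51}$. For sufficiently small $\eta$ this length is less than $n^{-\frac12-\frac1{200}}$, and the theorem follows.
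\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Fix an absolute constant $\eta\leqslant1/1000$ for which Theorem~\ref{th2} holds. In view of~\eqref{kubota}, it suffices to consider $n\geqslant n_0(\eta)$. We may assume that $D(K)=2$ and $A(K)\geqslant\om_n$, and that the centroid of $\partial K$ is at the origin. With $\Pi$ given by Theorem~\ref{th2}, consider the convex body
\[
K_2:=K\cap\overline\Pi\cap\{|x|\leqslant1+n^{\eta-1}\}.
\]
Its boundary contains $\partial K\cap K_2$, so $A(K_2)\geqslant(1-n^{-\eta/4})A(K)$. By~\eqref{mono} we have $D(K_2)\leqslant2$, and Theorem~\ref{th3} gives
\[
\big(1-n^{-\eta/4}\big)A(K)\leqslant2\om_n\big(1+Cn^{-\eta}\big)\big(1+n^{4\eta-\frac1{200}}\big).
\]
This is the required estimate with $c=\eta/4$.
\end{proof}

\end{document}
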